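# Ambiguous Contracts for Teams: Efficiency and the Folk Theorem without Pairwise Identifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambiguous contracts are of no use against a single agent who can hedge by randomizing. We show that with two or more agents they survive hedging, and that they remove the need to tell who deviated. In every repeated game with public monitoring and observed own payoffs, patient max-min players who see draws from an Ellsberg urn can approach every efficient payoff that strictly dominates a static Nash payoff. This requires no identifiability, finiteness or dimensionality assumption. We also give a formula for the limit set of public equilibrium payoffs. Finally, we prove a folk theorem under individual full rank alone, for public monitoring and for private monitoring with cheap talk. It holds whenever all players but one are ambiguity averse, however slightly. It can fail when two players are ambiguity neutral, even if they have a mediator.

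## 1 Introduction

Partners often leave open who will answer for a bad result. A law firm may divide its profits "according to contribution," a joint venture may charge overruns to "the responsible party," and a cartel may meet a fall in price with "appropriate adjustments" to its quotas. The data rarely show who contributed or who was responsible, so each member must reckon with several readings of the agreement.

The inability to assign responsibility is the basic friction in the theory of teams. Holmström (1982) showed that it makes partnerships inefficient unless an outsider breaks the budget. Radner, Myerson and Maskin (1986) showed that the inefficiency can persist however patient the partners are. The folk theorem of Fudenberg, Levine and Maskin (1994) assumes the friction away, through *pairwise identifiability*: deviations by different players must be statistically distinguishable.

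Dütting, Feldman, Peretz and Samuelson (2024) showed that a principal can profit from leaving her agent unsure which payment function will apply. They also showed that the profit vanishes once the agent randomizes, as Raiffa (1961) advised. Can deliberate ambiguity do anything about moral hazard when agents hedge? We show that it can, and that what it removes is exactly the friction above.

### 1.1 The Model

Several players take hidden actions, which generate a noisy outcome. After the actions and before the outcome, there is a public draw whose distribution is unknown. The draw does not affect payoffs or reveal anything about actions. It only selects the terms of the agreement. In a one-shot game these terms are payments. In a repeated game there is no money and no court, and the terms are continuation equilibria.

Players have max-min or, more generally, variational preferences. They may randomize, and randomization is a fully effective hedge. In the repeated game their preferences are recursive, so no result relies on dynamic inconsistency.

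### 1.2 Our Contribution

Section 2 sets up the model. Hedging makes each player act as though he held a single prior, but different players need not act on the same prior.

Section 3 uses this to show that one ambiguity-averse partner can replace Holmström's budget breaker (Theorem 1).

Section 4 turns to repeated games with public monitoring. Theorem 2 shows that patient max-min players who observe their own payoffs can approach efficiency, whatever the monitoring technology. Theorem 3 characterizes the limit set of payoffs from public equilibria that are *consistent*, meaning that expected payoffs do not depend on the draws. In the classic theory, noise can impose a loss in every direction of payoff space. With ambiguity, these losses survive only in the $2n$ coordinate directions.

Section 5 proves the minmax folk theorem with no condition on pairs of players (Theorem 4). It covers public monitoring, and private monitoring with public cheap talk and any correlation among signals.

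Section 6 shows that the hypothesis on preferences is tight. It also shows that the gain from ambiguity is unbounded, even against ambiguity-neutral players who may use private strategies and a mediator.

### 1.3 Implications

First, ambiguity is useful for allocating blame. After a bad outcome someone loses and someone else gains, so no surplus is destroyed. Each player who considers a deviation fears that he will be the one to lose.

Second, the classic inefficiency of repeated partnerships depends on exact ambiguity neutrality. Weak aversion calls for large stakes, and patience supplies them.

Third, the gains are material. In a consistent equilibrium, each player's value equals his expected discounted payoff under every distribution of the draws.

Two features of the model matter for these conclusions. The draw precedes the outcome, as it does in Dütting et al. (2024). And the ambiguity is renewed each period, so it cannot be learned away.

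### 1.4 Related Literature

Our contracts and our consistency requirement extend those of Dütting et al. (2024) to several agents. Dütting, Feldman and Rashti (2025) study single-agent contracts with few payment functions. Bose and Renou (2014) and Di Tillio, Kos and Messner (2017) study deliberate ambiguity in mechanism design.

The idea that different worst cases can balance a budget is not ours. Guo (2019) uses ambiguous transfers for balanced implementation with correlated types. The closest work to Section 3 is Odahara (2026), who balances any mechanism that runs no deficit, and who notes that one slightly averse agent suffices. Theorem 1 is a counterpart for hidden actions and variational preferences. Neither paper considers repeated games. Kelsey and Spanjers (2004) study partners who face ambiguity about one another's actions. Rasmusen (1987) punishes risk-averse partners with lotteries, and Rahman and Obara (2010) use a mediator to attribute deviations.

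For repeated games we use the methods of Abreu, Pearce and Stacchetti (1990), Fudenberg and Levine (1994), and Fudenberg, Levine and Maskin (1994). With standard preferences, pairwise identifiability has been relaxed in particular classes of games by private strategies, communication or mediation (Kandori 2003; Kandori and Obara 2006; Rahman 2014). Theorem 2 uses none of these. Demeze-Jouatsa (2018) studies finitely repeated games in which the actions themselves are ambiguous.

Under private monitoring, the folk theorems of Compte (1998), Kandori and Matsushima (1998) and Obara (2009) use communication and further conditions on the signals. Sugaya (2022) dispenses with communication but needs sufficiently rich signals. Chan and Zhang (2016, 2023) study efficiency under general monitoring with side payments. Our Lemma 4 borrows delayed reporting from this literature and from Abreu, Milgrom and Pearce (1991). It takes from Chan and Zhang the idea of charging a player for an error he cannot forecast, and from Kandori (2003) the use of reported random actions. Section 6 adapts the joint rationality argument of Renault and Tomala (2004).

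## 2 The Model

### 2.1 Games and Preferences

**Definition 1 (Game).** A game has $n\ge2$ players, action sets $A_i$, and bounded expected payoffs $u_i(a)$. Each profile $a\in A=\prod_iA_i$ induces a distribution $p(\cdot\mid a)$ over outcomes $y\in Y$. Monitoring is *public* if everyone observes $y$. It is *private* if $y=(y_1,\dots,y_n)$ and player $i$ observes only $y_i$.

Monitoring is public unless we say otherwise. A mixed action is a finitely supported lottery, and $E_\alpha$ denotes expectation under the mixed profile $\alpha$. All functions of $y$ are bounded and measurable. We write $v\gg v'$ if $v_i>v'_i$ for all $i$, and $e_i$ for the $i$th unit vector.

The draw $\omega$ lies in a finite set $\Omega$. Player $i$ values $f\in\mathbb R^\Omega$ at $I_i(f)$. The function $I_i$ is monotone and concave, with $I_i(0)=0$ and $I_i(f+c)=I_i(f)+c$ for constants $c$. These are the variational preferences of Maccheroni, Marinacci and Rustichini (2006). They include smooth ones such as multiplier preferences.

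**Definition 2 (Attitudes).** Player $i$ is *neutral* if $I_i$ is linear, and *averse* otherwise. He is *max-min* if $I_i(f)=\min_{q\in\Pi_i}q\cdot f$ for a nonempty compact convex set $\Pi_i\subseteq\Delta(\Omega)$.

We say that $q$ *supports* $I_i$ at $g$ if
$$I_i(f)\le I_i(g)+q\cdot(f-g)\qquad\text{for all }f.$$
Such a $q$ always exists and is a probability vector. Adding a constant to $g$ does not change the supporting priors. For a max-min player, a supporting prior satisfies $q\cdot g=I_i(g)$, and every $q\in\Pi_i$ supports $I_i$ at every constant.

### 2.2 Ambiguous Contracts

An *ambiguous contract* is a function $x:\Omega\times Y\to\mathbb R^n$. It is *classic* if it does not depend on $\omega$. Write $E_\alpha x_i\in\mathbb R^\Omega$ for player $i$'s expected payment as a function of the draw. His utility is
$$U_i(\alpha\mid x)=u_i(\alpha)+I_i(E_\alpha x_i).$$
His own randomization is averaged inside $I_i$, so mixing hedges.

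**Definition 3 (Implementation and consistency).** A contract $x$ *implements* $\alpha$ if each $\alpha_i$ maximizes $U_i(\cdot,\alpha_{-i}\mid x)$ over mixed actions. It is *consistent* if $E_\alpha x$ does not depend on $\omega$. A profile is *enforceable* if some classic contract implements it.

Enforceability imposes no budget constraint. It describes what an outsider with unlimited funds could induce.

**Lemma 1 (Hedging).** *A contract $x$ implements $\alpha$ if and only if there are priors $q_i$ supporting $I_i$ at $E_\alpha x_i$ such that the classic contract $t_i(y)=q_i\cdot x_i(\cdot,y)$ implements $\alpha$.*

*Proof.* As $\sigma_i$ ranges over mixed actions, the vectors $u_i(\sigma_i,\alpha_{-i})+E_{\sigma_i,\alpha_{-i}}x_i$ form a convex subset of $\mathbb R^\Omega$. A finite concave function attains its maximum over a convex set at a point if and only if one of its supergradients there, viewed as a linear function, does so too (Rockafellar 1970, Theorem 27.4). Apply this to $I_i$. ∎

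For one max-min agent, this is the reason for the negative result of Dütting et al. (2024, Section 6). With several agents the priors $q_i$ can differ, so $t$ need not satisfy a constraint that ties together the coordinates of $x$.

## 3 Ambiguity as a Budget Breaker

### 3.1 The Advantage of Ambiguous Sharing Rules

**Example 1 (Ambiguous ownership).** Each of two partners can work, at cost 2, or shirk. Output is 24 or 12. It is high with probability $1/4$, $1/2$ or $3/4$ when zero, one or two partners work. The surplus is accordingly 15, 16 or 17.

Under a classic sharing rule, a partner works only if high output raises his pay by at least 8. The two raises sum to 12, so the surplus is at most 16.

Now let $\Omega=\{1,2\}$ and $\Pi_i=\Delta(\Omega)$. In state $i$, partner $i$ keeps the output and pays the other partner $10.5$. If both work, each obtains $8.5$ in both states. A partner who shirks with probability $\sigma$ obtains $8.5-\sigma$ in the state where he is the owner. So both work, and the surplus is 17. ∎

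### 3.2 Balanced Contracts

We will need weighted budget constraints $\lambda\cdot x\le0$, with weights of either sign. Call $\lambda\in\mathbb R^n$ *regular* if it has at least two nonzero coordinates, one of which belongs to an averse player.

**Lemma 2 (Separating the priors).** *Let $\lambda$ be regular and $\varepsilon>0$. There is a function $g:\Omega\to\mathbb R^n$ with $\lambda\cdot g\le0$ and $\sum_i\lambda_iI_i(g_i)>-\varepsilon$, and there are priors $q_i$ supporting $I_i$ at $g_i$, such that the $q_i$ with $\lambda_i\neq0$ are not all equal. For max-min players we can take $g=0$.*

The max-min case is immediate, since an averse player has two priors. Appendix A proves the general case.

**Theorem 1 (Balanced contracts).** *Let $\lambda$ be regular, $\alpha$ enforceable, and $\varepsilon>0$.*

1. *Some contract with $\lambda\cdot x\le0$ implements $\alpha$ and has $\lambda\cdot U(\alpha\mid x)>\lambda\cdot u(\alpha)-\varepsilon$.*
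2. *For max-min players, some consistent contract with $\lambda\cdot x=0$ implements $\alpha$ and has $U(\alpha\mid x)=u(\alpha)$.*

*No ambiguous contract implements a profile that is not enforceable.*

*Proof.* The last claim follows from Lemma 1. For the others, take $g$ and the $q_i$ from Lemma 2. Let the classic contract $t$ implement $\alpha$, and subtract constants so that $E_\alpha t=0$.

For each $i$, choose a player $j(i)$ with $\lambda_{j(i)}\ne0$ and $q_{j(i)}\ne q_i$. Two distinct probability vectors are linearly independent, so some $z_i\in\mathbb R^\Omega$ has $q_i\cdot z_i=1$ and $q_{j(i)}\cdot z_i=0$. Define
$$x_i(\omega,y)=g_i(\omega)+z_i(\omega)t_i(y)-\sum_{l:\,j(l)=i}\frac{\lambda_l}{\lambda_i}z_l(\omega)t_l(y).$$
Then
$$\lambda\cdot x=\lambda\cdot g,\qquad E_\alpha x_i=g_i,\qquad q_i\cdot x_i(\cdot,y)=q_i\cdot g_i+t_i(y).$$
By Lemma 1, $x$ implements $\alpha$. Player $i$'s utility is $u_i(\alpha)+I_i(g_i)$. ∎

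**Corollary 1 (Efficient partnerships).** *Suppose max-min partners, at least one of them averse, bear costs $c_i(a_i)$ and share a bounded random output $y$. Every surplus-maximizing profile is implemented by a consistent sharing rule that always distributes exactly $y$.*

*Proof.* Let $u_i(a)=E_ay/n-c_i(a_i)$. The contract $t_i(y)=(1-1/n)y$ implements the profile. Apply Theorem 1 with $\lambda=(1,\dots,1)$. ∎

The payments may be large and negative when aversion is slight. In a repeated game, continuation values take their place.

## 4 Ambiguity in Long Relationships

### 4.1 Extension to Repeated Play

In each period the players choose actions, $\omega$ is drawn in public, and then the outcome is drawn from $p(\cdot\mid a)$. Under private monitoring, the period ends with simultaneous public messages.

Preferences are recursive, as in Epstein and Schneider (2003). With discount factor $\delta$, player $i$'s value at the start of a period, after history $h_i$, is
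$$V_i(h_i)=I_i\Big(\omega\mapsto E\big[u_i(a)+\delta V_i(h_i')\,\big|\,h_i,\omega\big]\Big).\tag{1}$$
Here $h_i'$ is his next history. The expectation covers his own randomization, the others' play and the outcome. Messages are chosen to maximize the expectation of $V_i(h'_i)$. His *payoff* is $(1-\delta)V_i$ at the empty history.

In an *equilibrium*, no player can raise his value at any history by changing his strategy. A *perfect public equilibrium* (PPE) is one in which strategies depend only on past draws and public outcomes. Under private monitoring we use sequential equilibrium, with beliefs obtained as limits under vanishing trembles. The draws are public, so beliefs about opponents are unambiguous.

The right side of (1) is monotone in $V_i$ and is a contraction in the supremum norm. It therefore has a unique bounded fixed point. The one-shot deviation principle also holds. If no one-period deviation pays, the operator of any other strategy maps $V_i$ weakly below itself, and iteration shows that its fixed point is at most $V_i$.

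A PPE is *consistent* if the expectation in (1) never depends on $\omega$. Its payoffs are then ordinary expected discounted payoffs under every distribution of the draws.

**Definition 4 (Scheme).** Let $L\subseteq\mathbb R^n$ be a linear subspace and $\lambda\in L$ a unit vector. A *$\lambda$-scheme in $L$ with value $\hat v$* consists of a length $T$, a profile $\alpha$, and, for each $\delta$ near 1, a function $X$ from public histories of $T$ periods into $L$, such that:

1. $X$ is bounded uniformly in $\delta$, and $\lambda\cdot X\le0$.
2. In the $T$-period game with terminal values $\delta^{-T}X$, it is an equilibrium to play $\alpha$ throughout. Under private monitoring, the players also report their actions and signals truthfully at the end, and earlier messages are ignored.
3. The initial value of that game is $D\hat v$, where $D=1+\delta+\dots+\delta^{T-1}$.

A contract with values in $L$ that implements $\alpha$ and has $\lambda\cdot x\le0$ is a scheme with $T=1$ and $\hat v=U(\alpha\mid x)$. We take $L=\mathbb R^n$ unless we say otherwise.

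**Lemma 3 (Self-generation).** *Let $L\ne\{0\}$, $v\in\mathbb R^n$ and $\rho>0$. Suppose that for every unit vector $\lambda\in L$ there is a $\lambda$-scheme in $L$ whose value satisfies*
$$\hat v\in v+L\qquad\text{and}\qquad\lambda\cdot\hat v>\lambda\cdot v+\rho.\tag{2}$$
*Then $v$ is an equilibrium payoff for all $\delta$ close to 1. Under public monitoring the equilibrium is a PPE. It is consistent if the schemes are consistent contracts.*

Appendix B gives the proof, which adapts the usual argument to the recursion (1).

### 4.2 Efficiency in Every Game

Payoffs are *observed* if $u_i(a)=E_a\,r_i(a_i,y)$ for bounded functions $r_i$. This is the standard formulation of public monitoring. It covers partnerships and the oligopoly model of Green and Porter (1984).

Ambiguity is *rich* if the players are max-min and there are linearly independent priors $q_1\in\Pi_1,\dots,q_n\in\Pi_n$. For example, let $\omega$ count the red balls in $n-1$ draws with replacement from an urn. Suppose all players but at most one entertain an interval of compositions, however short. We can assign the players distinct compositions, and the resulting binomial distributions are linearly independent by Vandermonde's determinant.

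**Theorem 2 (Efficiency).** *Suppose monitoring is public, payoffs are observed, $u(A)$ is compact, and ambiguity is rich. Let $v^0$ be a static Nash payoff, and let $v^*\gg v^0$ be Pareto efficient in $\operatorname{co}u(A)$. Then every neighborhood of $v^*$ contains a vector that is a consistent PPE payoff for all $\delta$ close to 1.*

*Proof.* Call a pure profile $a$ *optimal* if it maximizes $\mu\cdot u$ for some $\mu\gg0$. Such a profile is implemented by the Groves payments
$$t_i(y)=\sum_{j\ne i}\frac{\mu_j}{\mu_i}\,r_j(a_j,y),$$
which turn player $i$'s objective into $\mu\cdot u/\mu_i$.

Let $C$ be the convex hull of $v^0$ and the payoffs of optimal profiles, and let $L$ be the span of $C-v^0$. We have
$$\sup_{w\in C}\mu\cdot w=\max_{a\in A}\mu\cdot u(a)\qquad\text{for all }\mu\ge0.\tag{3}$$
This holds by definition for $\mu\gg0$, and extends by continuity.

Every Pareto efficient point of a compact convex subset of $\mathbb R^n$ is a limit of maximizers of strictly positive linear functions (Arrow, Barankin and Blackwell 1953). Such maximizers lie in $C$, so $v^*$ is in the closure of $C$. Choose $v\gg v^0$ near $v^*$ in the relative interior of $C$. Choose $\rho>0$ so that all points of $v+L$ within $2\rho$ of $v$ lie in $C$ and strictly dominate $v^0$.

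Fix a unit vector $\lambda\in L$. By Lemma 3, it suffices to find a consistent contract that is a $\lambda$-scheme in $L$ and satisfies (2). Note that
$$\sup_{w\in C}\lambda\cdot w\ge\lambda\cdot v+2\rho.\tag{4}$$

*A contract.* Let $H=\{d\in L:\lambda\cdot d=0\}$. Let $P$ be the set of players $i$ with $d_i=0$ for all $d\in H$. For $i\notin P$, choose $d^i\in H$ with $d^i_i=1$. By richness there are $z_i\in\mathbb R^\Omega$ with $q_i\cdot z_i=1$ and $q_j\cdot z_i=0$ for $j\ne i$.

Suppose $a$ is optimal. Suppose also that $b:Y\to(-\infty,0]$ is such that, for every $i\in P$, the action $a_i$ is a best response to $a_{-i}$ when $i$ is paid $\lambda_ib(y)$. Let $t$ implement $a$, with constants added so that $E_at_i=\lambda_iE_ab$. Set
$$x(\omega,y)=b(y)\lambda+\sum_{i\notin P}z_i(\omega)\big(t_i(y)-\lambda_ib(y)\big)d^i.\tag{5}$$
This contract takes values in $L$ and has $\lambda\cdot x=b\le0$. It is consistent, since $E_ax=(E_ab)\lambda$ for every draw. For $i\notin P$ we have $q_i\cdot x_i=t_i$, and for $i\in P$ we have $x_i=\lambda_ib$. By Lemma 1 it implements $a$. Its value is $u(a)+(E_ab)\lambda$, which lies in $v+L$.

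*Case 1: $P$ is empty.* By (4), either $v^0$ or the payoff of some optimal profile satisfies (2). Use the static equilibrium with $x=0$, or use (5) with $b=0$.

Now suppose $P$ is nonempty. For $d\in L$ we have $d-(\lambda\cdot d)\lambda\in H$, so
$$d_i=\lambda_i(\lambda\cdot d)\qquad\text{for all }i\in P,\ d\in L.\tag{6}$$
Apply this to $d=v+\rho\lambda-v^0\gg0$. It shows that the $\lambda_i$ with $i\in P$ are nonzero, and that they all have the sign of $\lambda\cdot v+\rho-\lambda\cdot v^0$.

*Case 2: this sign is negative.* Then $v^0$ satisfies (2), and we use the static equilibrium.

*Case 3: this sign is positive.* For $\gamma>0$, let $a$ maximize
$$\frac1{|P|}\sum_{i\in P}\frac{u_i}{\lambda_i}+\gamma\sum_{j\notin P}u_j.$$
Then $a$ is optimal. By (6), $w_i/\lambda_i-\lambda\cdot w$ is constant on $C$ for each $i\in P$. Hence $u(a)$ maximizes each of the following functions over $C$:
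$$\lambda\cdot w+\gamma\sum_{j\notin P}w_j,\qquad\qquad \frac{w_i}{\lambda_i}+\gamma\sum_{j\notin P}w_j\quad(i\in P).$$
By (3), it maximizes the functions on the right over all of $u(A)$.

Let $G(y)=\sum_{j\notin P}r_j(a_j,y)$ and $b=\gamma(G-\sup G)$. The preceding statement implies that $a_i$ is a best response for each $i\in P$ who is paid $\lambda_ib$. So (5) applies. As $\gamma\to0$, the function $b$ tends to zero uniformly, and $\lambda\cdot u(a)$ tends to $\sup_C\lambda\cdot w$. By (4), condition (2) holds for small $\gamma$. ∎

**Example 2 (Repeated partnership).** Repeat the game of Example 1 with output split equally. Shirking gains $1/2$, and the static Nash payoff is $(7.5,7.5)$. By Theorem 2, if one of two max-min partners is averse, payoffs can approach $(8.5,8.5)$.

For comparison, suppose both are neutral with a common prior. Let $M$ be the supremum of $v_1+v_2$ over PPE, and let $s$ be the sum of the first-period probabilities of working. If $s\le1$, first-period surplus is at most 16. If $s>1$, both partners sometimes work, so low output must reduce each continuation payoff by at least $2(1-\delta)/\delta$. Low output has probability $(3-s)/4$, so
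$$v_1+v_2\le(1-\delta)\big(15+s-(3-s)\big)+\delta M\le16(1-\delta)+\delta M.$$
Thus $M\le16$ for every $\delta$, as in Radner, Myerson and Maskin (1986). ∎

### 4.3 The Limit Set

We now drop the assumption that payoffs are observed. Let $F$ be the closed convex hull of the payoffs of enforceable profiles. With $(\alpha,t)$ ranging over profiles and classic contracts that implement them, define
$$\overline w_i=\sup\{u_i(\alpha)+E_\alpha t_i:\ t_i\le0\},\qquad \underline w_i=\inf\{u_i(\alpha)+E_\alpha t_i:\ t_i\ge0\}.$$
These are the bounds of Fudenberg and Levine (1994) in the directions $\pm e_i$. Let
$$Q=F\cap\prod_i[\underline w_i,\overline w_i].$$

**Theorem 3 (Limit set).** *Suppose monitoring is public, the players are max-min, and at most one is neutral.*

1. *For every $\delta$, every consistent PPE payoff lies in $Q$.*
2. *Every interior point of $Q$ is a consistent PPE payoff for all $\delta$ close to 1.*
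3. *If the sets $\Pi_i$ have a common element, every PPE payoff, consistent or not, is weakly dominated by a point of $F$.*

Thus $Q$ is the limit set whenever it has an interior. It does not depend on how averse the players are.

*Proof.* Consider a PPE with payoff $v$, first-period profile $\alpha$, and continuation payoffs $w(\omega,y)$. The contract $\delta w/(1-\delta)$ implements $\alpha$, so $\alpha$ is enforceable.

(1) Consistency gives $v=(1-\delta)u(\alpha)+\delta E_\alpha w(\omega,\cdot)$ for every $\omega$. Fix $\lambda$, and let $M$ be the supremum of $\lambda\cdot v$ over consistent PPE. Then $M\le(1-\delta)\max_{f\in F}\lambda\cdot f+\delta M$. Since $\lambda$ is arbitrary, all such payoffs lie in $F$.

Next let $M$ be the supremum of $v_i$. The contract $x=\delta(w-Me_i)/(1-\delta)$ implements $\alpha$ and has $x_i\le0$. Lemma 1 yields a classic contract $t$ that implements $\alpha$ and has $t_i\le0$. Since $i$ is max-min, $E_\alpha t_i=I_i(E_\alpha x_i)$. Therefore
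$$\frac{v_i-\delta M}{1-\delta}=u_i(\alpha)+E_\alpha t_i\le\overline w_i.$$
Taking the supremum gives $M\le\overline w_i$. The lower bound is symmetric.

(2) Take a closed ball in the interior of $Q$, with center $v$ and radius $\rho$. Every unit vector other than $\pm e_i$ is regular, so Theorem 1(2) supplies a consistent contract satisfying (2). For $\pm e_i$, the definitions of $\overline w_i$ and $\underline w_i$ supply a classic one. Apply Lemma 3.

(3) For a common prior $q$, we have $v_i\le(1-\delta)u_i(\alpha)+\delta\,q\cdot E_\alpha w_i$ for all $i$. The first argument of part 1 then applies to every $\lambda\ge0$. By separation, $v\in F-\mathbb R^n_+$. ∎

## 5 The Folk Theorem

In this section $A$ and $Y$ are finite. Let $\underline v_i=\min_{\alpha_{-i}}\max_{a_i}u_i(a_i,\alpha_{-i})$, where the opponents mix independently. Fix a profile $\alpha^i$ that attains this value, with $i$ playing a best response. Let
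$$V^*=\{v\in\operatorname{co}u(A):v\ge\underline v\}.$$

**Definition 5 (Individual full rank).** A profile $\alpha$ has individual full rank if, for each $i$, the distributions of $y_{-i}$ under $(a_i,\alpha_{-i})$, for $a_i\in A_i$, are linearly independent. Under public monitoring, $y_{-i}$ means $y$.

This condition lets the others detect a deviation by $i$. It allows deviations by different players to look exactly alike.

**Theorem 4 (Folk theorem).** *Suppose at most one player is neutral and every pure profile has individual full rank. Let $v$ be an interior point of $V^*$. For all $\delta$ close to 1:*

1. *If monitoring is public and each $\alpha^i$ has individual full rank, then $v$ is a PPE payoff. For max-min players the PPE can be taken to be consistent.*
2. *If monitoring is private and the players can talk publicly, then $v$ is a sequential equilibrium payoff.*

Part 2 needs a new construction. In Theorem 1 one player pays another according to the outcome, and under private monitoring he would lie about what he saw. The following lemma, proved in Appendix C, deals with this. It does not use ambiguity.

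**Lemma 4 (Linking).** *Suppose monitoring is private and every pure profile has individual full rank. Let the unit vector $\lambda$ have at least two nonzero coordinates, one of them positive. For every fully mixed $\alpha$ and $\varepsilon>0$, there is a $\lambda$-scheme with $\lambda\cdot\hat v\ge\lambda\cdot u(\alpha)-4\varepsilon$.*

*Proof of Theorem 4.* Choose $\rho$ so that the closed ball of radius $\rho$ around $v$ lies in the interior of $V^*$. Then $\max_a\lambda\cdot u(a)>\lambda\cdot v+\rho$ for every unit vector $\lambda$, and $\underline v_i<v_i-\rho$. We verify the hypothesis of Lemma 3 in each direction.

*Coordinate directions.* For $\lambda=e_i$, take a pure profile that maximizes $u_i$. For $\lambda=-e_i$, take $\alpha^i$. In both cases $i$ plays a best response, and we set $t_i=0$. For each $l\ne i$, individual full rank gives a payment $t_l$ that makes $l$ indifferent among his actions.

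In part 1, $t_l$ is a function of $y$. In part 2 it is a function of the reported $(a_{-l},y_{-l})$. The distributions of this pair under the different $a_l$ are linearly independent, as one sees by restricting to a single $a_{-l}$ in the support. No player's payment depends on his own report, so truthful reporting is optimal. Condition (2) holds.

*Other directions, part 1.* These are regular. Apply Theorem 1 to a pure profile that maximizes $\lambda\cdot u$. That profile is enforceable by individual full rank.

*Other directions, part 2.* If $\lambda$ has a positive coordinate, apply Lemma 4 to a fully mixed profile close to a maximizer of $\lambda\cdot u$.

Otherwise $\lambda_i,\lambda_j<0$ for two players, of whom one, say $i$, is averse. Let $q$ support $I_j$ at $0$. Some $f$ has $I_i(f)<q\cdot f$. If not, the inequality $I_i(f)+I_i(-f)\le0$, which follows from concavity, would make $I_i$ linear. For $K\ge1$, set
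$$x_i=Kf(\omega)/|\lambda_i|,\qquad x_j=-Kf(\omega)/|\lambda_j|,$$
and pay nothing to the others. Then $\lambda\cdot x=0$, and $x$ implements any static Nash equilibrium. Since $K/|\lambda_i|\ge1$, concavity gives $I_i(x_i)\le KI_i(f)/|\lambda_i|$. Also $I_j(x_j)\le-Kq\cdot f/|\lambda_j|$. Hence
$$\lambda_iI_i(x_i)+\lambda_jI_j(x_j)\ge K\big(q\cdot f-I_i(f)\big),$$
and (2) holds for large $K$. ∎

The last step punishes two players at once by making them bear ambiguity. Payoffs in part 2 are therefore the players' own valuations, and we do not claim consistency there.

## 6 The Ambiguity Gap

Could private strategies or a mediator do the work of ambiguity in Theorem 4? The next example shows that they cannot.

**Example 3 (Two operators).** Fix $m\ge2$. Players 1 and 2 are operators who choose $a_1,a_2\in\mathbb Z_m$. A machine runs if and only if $a_1+a_2=0$. At the same time, player 3 names one operator for repairs and decides whether to sell the output. If the machine runs and she sells, she earns $m$. If it does not run, the named operator earns 1. All other payoffs are zero. The public outcome is $(a_1+a_2,a_3)$.

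Every profile has individual full rank, and every minmax payoff is zero. So $V^*$ is the simplex with vertices $0$, $e_1$, $e_2$ and $me_3$. ∎

**Proposition 1 (Tightness and unbounded gap).** *In Example 3, allow any communication, including a mediator who observes messages and public events.*

1. *If players 1 and 2 are neutral with a common prior, every equilibrium at every $\delta$ has $v_1+v_2\ge1-1/m$.*
2. *If all three players are neutral with a common prior, the total payoff is less than 2.*
3. *If the players are max-min and at most one is neutral, the total payoff approaches $m$ in consistent PPE as $\delta\to1$, without communication.*

*Proof.* Let operator $i$ deviate as follows. In every period he adds an independent uniform element of $\mathbb Z_m$ to the action his strategy prescribes. In all other respects he behaves as though he had taken the prescribed action.

The joint distribution of prescribed actions, outcomes, draws and messages is the same whichever operator deviates. Let $\pi_i$ be the expected discounted frequency with which operator $i$ is named under this distribution. Then $\pi_1+\pi_2=1$. The deviation earns operator $i$ the payoff $(1-1/m)\pi_i$. Adding the two equilibrium inequalities proves part 1.

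For part 2, feasibility gives $v_3\le m(1-v_1-v_2)$. By part 1, the total is at most $2-1/m$. Part 3 follows from Theorem 4. ∎

The example extends to any $n\ge3$. Give each further player a single action, and let player 3 publicly choose his payoff from $\{0,1\}$. This yields the following characterization.

**Corollary 2.** *Let $n\ge3$, and suppose the neutral players share a prior. Either conclusion of Theorem 4 holds for all games satisfying its rank conditions if and only if at most one player is neutral.*

## Appendix A: Proof of Lemma 2

If the priors can be chosen unequal at $g=0$, we are done. Otherwise, one prior $q$ supports $I_l$ at $0$ for every $l$ with $\lambda_l\ne0$. Let $i$ and $j$ be two such players, with $i$ averse. Choose $f$ with $I_i(f/\lambda_i)<q\cdot f/\lambda_i$.

For $s\ge0$, let $g^s_i=sf/\lambda_i$ and $g^s_j=-sf/\lambda_j$, and let the other coordinates be zero. For $l\in\{i,j\}$, put
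$$\Delta_l(s)=q\cdot g^s_l-I_l(g^s_l).$$
This function is continuous, convex, nonnegative and zero at $0$. It is therefore nondecreasing. Moreover, $q$ supports $I_l$ at $g^s_l$ exactly when $\Delta_l(s)=0$.

Let $s^*<1$ be the largest $s$ at which both functions vanish. Then $\lambda\cdot g^{s^*}=0$ and $\sum_l\lambda_lI_l(g_l^{s^*})=0$. For one $l\in\{i,j\}$, we have $\Delta_l(s)>0$ for all $s>s^*$. Obtain $g$ from $g^{s^*}$ by replacing that coordinate alone with
$$g^s_l-(s-s^*)\|f\|_\infty/\lambda_l.$$
Then $\lambda\cdot g\le0$. The prior $q$ no longer supports $I_l$ at $g_l$, but it remains a supporting prior for the other of the two players. By continuity, $\sum_k\lambda_kI_k(g_k)>-\varepsilon$ when $s>s^*$ is close to $s^*$. ∎

## Appendix B: Proof of Lemma 3

Let $W$ be the closed ball of radius $\rho$ around $v$ in $v+L$. To deliver $w\in W$ with a given scheme, play its block and then promise
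$$w'=w+\beta\,(w-\hat v+X/D),\qquad\beta=\delta^{-T}-1.$$
The terminal value $w'/(1-\delta)$ differs from $\delta^{-T}X$ by a constant. Incentives within the block are therefore unchanged, and the initial value is $w/(1-\delta)$. Also $w'\in v+L$, and
$$\|w'-v\|^2=\|w-v\|^2+2\beta\,(w-v)\cdot(w-\hat v+X/D)+O(\beta^2).$$

At a boundary point $w=v+\rho\lambda$, use the $\lambda$-scheme. The inner product is then at most $\rho(\lambda\cdot v+\rho-\lambda\cdot\hat v)$, which is negative by (2). Since $X$ is uniformly bounded, the inner product stays below a negative constant on a neighborhood of this point, uniformly in $\delta$. So $w'\in W$ throughout that neighborhood once $\delta$ is close to 1. Near an interior point any scheme has this property, because $w'-w=O(\beta)$.

Finitely many such neighborhoods cover $W$. For $\delta$ close to 1, start with the promise $v$. At the start of each block, use the scheme of the first neighborhood that contains the current promise.

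Promises are public and remain in $W$. Private histories from earlier blocks play no role. The values computed block by block are bounded and satisfy (1), so they are the true values. No one-period deviation pays, so the strategies form an equilibrium. If each scheme is a consistent contract, expected continuation values never depend on the current draw. ∎

## Appendix C: Proof of Lemma 4

Call $s_i=(a_i,y_i)$ player $i$'s *record* for a period. Expectations refer to the distribution of $s=(s_1,\dots,s_n)$ under $\alpha$. Since $\alpha$ is fully mixed, every record that can occur has positive probability. A final message is a list of $T$ such records. Fix $k$ with $\lambda_k>0$, and $j\ne k$ with $\lambda_j\ne0$.

*Step 1: Payments that are conditional expectations.* For $f:A_i\to\mathbb R$, let $\bar f(s_{-i})=E[f(a_i)\mid s_{-i}]$. Set $\bar f=0$ where $s_{-i}$ has probability zero.

The linear map $f\mapsto E[\bar f\mid a_i=\cdot\,]$ on $\mathbb R^{A_i}$ is injective. Indeed, if the image of $f$ is zero, then $E[\bar f^2]=E[f\bar f]=0$. Hence
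$$\sum_{a_i}\alpha_i(a_i)f(a_i)\,p(y_{-i}\mid a_i,a_{-i})=0\qquad\text{for all }(a_{-i},y_{-i}),$$
and individual full rank gives $f=0$.

The map is therefore onto. For any $\psi:A_i\to\mathbb R$ we can solve $E[\bar f\mid a_i]=E\psi-\psi(a_i)$. The solution has mean zero and makes $\psi(a_i)+E[\bar f\mid a_i]$ constant.

*Step 2: Payments for one period.* Let $\pi_i(s_i)$ be the conditional distribution of $s_{-i}$ given $s_i$. Define the quadratic loss
$$\ell_i(s)=\|\pi_i(s_i)-\mathbf 1_{s_{-i}}\|^2\in[0,2],$$
where $\mathbf 1_{s_{-i}}$ is the point mass at $s_{-i}$. Reporting $s_i'$ in place of the true $s_i$ raises the expected loss by $\|\pi_i(s_i')-\pi_i(s_i)\|^2$. Let $d$ be the smallest positive value of this expression over all players and records, or 1 if there is none. Put $\gamma=\varepsilon/(2n)$.

By Step 1, choose a mean-zero $f_k$ that makes $u_k(a_k,\alpha_{-k})+E[\bar f_k-\gamma\ell_k\mid a_k]$ constant. Let $\phi(s_k)=E[\bar f_k\mid s_k]$. For $i\ne k$, set
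$$x_i(s)=\bar f_i(s_{-i})-\gamma\ell_i(s)-\mathbf 1[i=j]\,\frac{\lambda_k}{\lambda_j}\phi(s_k),$$
where the mean-zero function $f_i$ is chosen to make $u_i(a_i,\alpha_{-i})+E[x_i\mid a_i]$ constant. Finally, set
$$x_k(s)=\bar f_k(s_{-k})-\gamma\ell_k(s)-\sum_{i\ne k}\frac{\lambda_i}{\lambda_k}f_i(a_i).$$

The last sum is independent of $k$'s action. So, under truthful reporting, every player is indifferent among his actions. Each player's own report enters his payment only through $\ell_i$. We also have $|\lambda\cdot Ex|\le\varepsilon$ and $\lambda\cdot x\le\xi+\varepsilon$, where
$$\xi(s)=\lambda_k(\bar f_k-\phi)+\sum_{i\ne k}\lambda_i(\bar f_i-f_i).$$
Since $s_k$ is part of $s_{-i}$ for every $i\neq k$,
$$E[\xi\mid s_k]=0.\tag{7}$$

*Step 3: Covering the deficit.* Let $B\ge1$ bound $|\xi|$ over all report profiles. Choose $\theta>0$ with $\theta B\le1/2$ and $\theta B^2\le\varepsilon$. Put
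$$\eta=\lambda_k\gamma d/2,\qquad c=|\log(\theta\eta)|/\theta.$$
Take an integer $T\ge2(c+\eta)/\varepsilon$, and consider $\delta$ with $\delta^T\ge1/2$. Then $c+\eta\le\varepsilon D$.

For reports $s^1,\dots,s^T$, define
$$Z=\prod_{\tau=1}^T\big(1+\theta\delta^{\tau-1}\xi(s^\tau)\big)>0.$$
We have $z\le\log(1+z)+z^2$ for $|z|\le1/2$, and $\log(\theta\eta Z)\le\theta\eta Z$. Therefore
$$\sum_\tau\delta^{\tau-1}\xi(s^\tau)\le\frac{\log Z}{\theta}+\theta B^2D\le\eta Z+c+\varepsilon D.$$
Let
$$X=\sum_\tau\delta^{\tau-1}x(s^\tau)-\frac{\eta(Z-1)+3\varepsilon D}{\lambda_k}\,e_k.$$
Then $\lambda\cdot X\le c+\eta-\varepsilon D\le0$, and $X$ is bounded uniformly in $\delta$.

*Step 4: Incentives.* Nothing depends on the draws, so (1) reduces to expected utility. Whatever actions player $i$ has taken, the others' records are independent across periods conditional on his own, with distributions $\pi_i(s^\tau_i)$.

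A player $i\ne k$ minimizes his expected loss by reporting truthfully. Now consider player $k$. Suppose each record he reports induces the same belief as his true record. By (7) and independence, the conditional expectation of $Z$ is then 1, and his payoff equals that from the truth. Any other report raises his expected discounted loss $\gamma\sum_\tau\delta^{\tau-1}\ell_k$ by at least $\gamma d/2$. Since $Z>0$, it saves him at most $\eta/\lambda_k=\gamma d/2$. So truthful reporting is optimal after every history.

Under truthful reporting, $Z-1$ has mean zero whatever actions $k$ takes. By Step 2, every player is therefore indifferent among his actions in every period. The value of the scheme is
$$\hat v=u(\alpha)+Ex-\frac{3\varepsilon}{\lambda_k}e_k,$$
and so $\lambda\cdot\hat v\ge\lambda\cdot u(\alpha)-4\varepsilon$. ∎
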